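\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bg}{\overline{\mathfrak g}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
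\newcommand{\cT}{\mathcal T}
\newcommand{\bO}{\overline O}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}

\title[Tensor categories of distinguished nilpotent elements]
{Dimension and cohomology of the tensor categories attached to
distinguished nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distinguished nilpotent element $e$ of a simple Lie algebra $\g$
determines a finite braided tensor category $\cC$, the abelian envelope of
a quotient of the category of tilting modules over the quantum group at a
root of unity of order $\ell$. Let $\ell$ be odd, larger than the Coxeter
number, and prime to the index of connection (and to $3$ in type $G_2$).
We prove the conjectured product formula for the Frobenius-Perron dimension
of $\cC$. We also prove the conjecture that $\Ext^\bullet_\cC(\one,\one)$
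is the algebra of functions on the nilpotent Slodowy slice at $e$ which are
invariant under the reductive centralizer $\Gamma$ of $e$.

In large characteristic $p$, we identify the analogous category with the
representation category of $\exp(\bg)\rtimes\Gamma$, where $\bg$ is an
invariantless Lie algebra in the Verlinde category $\Ver_p^+$. The
dimension formula is obtained from the Koszul homology of $\bg$ by
analytic continuation in $1/\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $r$, with Coxeter number
$\mathsf h$ and adjoint group $G$. Let $q\in\CC$ be a root of unity of
order $\ell$. We always assume that
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell>\mathsf h\text{ is odd and prime to the index of connection,}\\
\text{and }3\nmid\ell\text{ in type }G_2.
\end{gathered}
\end{equation}
Let $\cT$ be the category of tilting modules over Lusztig's quantum group
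$U_q$ whose weights lie in the root lattice. The semisimplification of
$\cT$ is a Verlinde fusion category, and its Frobenius-Perron dimension is
given by the classical expression
\[
 \ell^r\prod_{\alpha>0}
 \Bigl(2\sin\frac{\pi\operatorname{ht}\alpha}{\ell}\Bigr)^{-2}.
\]
This category belongs to a family. Each distinguished nilpotent element
$e\in\g$ gives a finite braided tensor category $\cC$ with a monoidal
functor $\Psi:\cT\to\cC$; see \cite{CEO25,OU} and
Subsection~\ref{sub:C}. The Verlinde category corresponds to regular $e$.
Ostrik and Utiralova \cite{OU} studied the subregular case and stated
conjectural formulas for the dimension and the cohomology ring of $\cC$ in
general.\footnote{The preprints \cite{CEO25,OU} are cited from memory. No
proof below depends on them: $\cC$ is constructed, and characterized by a
universal property, in Lemma~\ref{lem:envelope}.}
Our goal is to prove both formulas.

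To state them, include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$, and
let $\Gamma\subset G$ be the centralizer of the triple, a finite group.
Under the triple, $\g$ is a sum of irreducible modules of dimensions
$2m_1+1,\dots,2m_n+1$, with all $m_j\geq1$. Let $\cN\subset\g$ be the
nilpotent cone, and set
\[
 S:=e+\g^f,\qquad \Sigma:=S\cap\cN,\qquad
 t_\ell:=\exp(\pi\mathrm ih/\ell)\in G.
\]
The algebra $\CC[\Sigma]$ carries the Kazhdan grading, in which the
coordinates on $S$ have degrees $2m_j+2$. We write $\chi_T$ for the
character of $T\in\cT$ and $u\subset U_q$ for the small quantum group.

\begin{theorem}[Main theorem]\label{thm:main}
Let $e$ be distinguished and let $\ell$ satisfy \eqref{eq:ell}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item One has $\FP\Psi(T)=\chi_T(t_\ell)$ for all $T\in\cT$, and
\begin{equation}\label{eq:dim}
 \FP\cC=\Delta(\ell):=|\Gamma|\prod_{j=1}^n
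 \frac{\ell}{\prod_{i=1}^{m_j}\bigl(2\sin(\pi i/\ell)\bigr)^2}.
\end{equation}
\item There is an isomorphism of graded algebras
\[
 \Ext^\bullet_\cC(\one,\one)\cong\CC[\Sigma]^\Gamma.
\]
More generally, for every bounded complex $M$ of tilting modules,
\[
 \Ext^\bullet_\cC(\one,\Psi M)\cong
 \bigl(H^\bullet(u,M)\otimes_{\CC[\cN]}\CC[\Sigma]\bigr)^\Gamma.
\]
\end{enumerate}
\end{theorem}

The category $\cC$ also makes sense for some $\ell$ excluded by
\eqref{eq:ell}, such as even $\ell$. We prove nothing in those cases.

Formula \eqref{eq:dim} comes from characteristic $p$. Let $\kk$ be an
algebraically closed field of characteristic $p$. The same construction,
applied to tilting modules over $G_\kk$, gives a finite symmetric tensor
category $\cC_\kk$. Semisimplifying $\g_\kk$ along the $SL_2$ attached to
$e$ gives a Lie algebra $\bg=\bigoplus_jL_{2m_j+1}$ in the even part
$\Ver_p^+$ of the Verlinde category. It is invariantless, that is, it has
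no summand $L_1=\one$.

\begin{theorem}\label{thm:modular}
For all sufficiently large $p$, there is a symmetric tensor functor
$\cC_\kk\to\Ver_p^+$ whose group scheme of tensor automorphisms is
$\exp(\bg)\rtimes\Gamma$. Moreover, $\FP\cC_\kk=\Delta(p)$.
\end{theorem}

Our approach to \eqref{eq:dim} is taken from Etingof and Hu \cite{EH}.
They semisimplify $\g_\kk$ along a principal $SL_2$, obtaining a Lie
algebra with finite enveloping algebra. They compute its cohomology from
the failure of its Koszul complex to be exact, and return to
characteristic zero by taking $p$ large. For other distinguished $e$ the
Lie algebra $\bg$ need not be linearly reductive. However, $U(\bg)$ is
still finite, and each simple summand of $\bg$ still contributes one Koszul
class of diagonal degree $p$. These classes produce the $n$ factors $\ell$
in \eqref{eq:dim} when $\ell=p$.

To reach the remaining $\ell$, we express $\FP\cC$ as a meromorphic
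function of $1/\ell$. For this we need to know that the injective hull of
$\one$ is labelled by an alcove independent of $\ell$. This comes out of
the proof of (ii), which uses different tools. There we show that the
images under $\Psi$ of Frobenius twists satisfy the hard Lefschetz theorem,
and use this to compare $\Psi$ with restriction to the slice.

The paper is arranged as follows. Section 2 collects the known results that
we need and constructs $\cC$. Theorem~\ref{thm:modular} is proved in
Section 3 and the main theorem in Section 4. Section 5 contains examples and
a comparison with earlier work.

\section{Preliminaries}

\subsection{Distinguished elements and slices}\label{sub:slices}

Let $O$ be the orbit of $e$ and $\partial O:=\bO\setminus O$. Write
$V=\bigoplus_jV_j$ for the grading of a $G$-module by the eigenvalues of
$h$. We take $h$ dominant. Since $e$ is distinguished,
$\alpha(h)\in\{0,2\}$ for every simple root $\alpha$. Thus only even $j$
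occur, and $|\alpha(h)|\leq2\mathsf h-2$ for every root $\alpha$.

We use the following standard facts; see \cite{Sl,GG}. The action map
$G\times\Sigma\to\cN$ is smooth. The slice $S$ meets an orbit only if the
closure of that orbit contains $e$, and $S\cap O$ is the reduced point $e$.
If $U\subset G$ is the unipotent subgroup with Lie algebra $\g_{<0}$, then
the action map
\begin{equation}\label{eq:GG}
 U\times S\longrightarrow e+\g_{\leq0}
\end{equation}
is an isomorphism.

\subsection{Tilting modules and supports}\label{sub:tilting}

Let $\Lambda$ be the root lattice, and let $\cD$ be the bounded derived
category of finite-dimensional $U_q$-modules of type~1 with weights in
$\Lambda$. Then $\cD\simeq K^b(\cT)$ as braided monoidal categories. The
quantum Frobenius gives a braided functor $V\mapsto V^{[1]}$ from $\Rep G$
to $\cD$, whose image centralizes all objects.

Put $\sH(M):=H^\bullet(u,M)$. By Ginzburg and Kumar \cite{GK},
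$\sH(\one)=\CC[\cN]$, with $\g^*$ in degree $2$, and each $\sH(M)$ is a
finitely generated $G$-equivariant $\CC[\cN]$-module. We have
\begin{equation}\label{eq:invariants}
 \Hom^\bullet_\cD(\one,V^{[1]}\otimes M)=(V\otimes\sH(M))^G.
\end{equation}
In particular, restriction $\cD\to D^b(u)$ is faithful. The support
$\supp X\subset\cN$ of $X\in D^b(u)$ is that of $\Ext^\bullet_u(X,X)$.

Let $W_a=W\ltimes\Lambda$ be the affine Weyl group. It acts on weights by
the $\ell$-dilated dot action. Let
$\sM:=\sgn\otimes_{\CC W}\CC W_a$ be the antispherical module. It has the
Kazhdan-Lusztig basis $N_w$, indexed by the $w\in W_a$ with $w\cdot0$
dominant. Lusztig's bijection between two-sided cells and nilpotent orbits
\cite{Lu} attaches to such $w$ an orbit $O_w$. Every orbit occurs, and a
distinguished orbit occurs only finitely many times. For a closed union of
orbits $Z$, the $N_w$ with $O_w\subset Z$ span a $W_a$-submodule $\sM_Z$.
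These data do not depend on $\ell$.

Write $\chi(\lambda)$ for the Weyl character and $T(\lambda)$ for the
indecomposable tilting module. We need the following results.

\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item (\cite{So,ABG}) For $\mu\in\Lambda$ in the closed fundamental alcove,
the map $1\otimes y\mapsto\chi(y\cdot\mu)$ sends $N_w$ to the character of
the translation of $T(w\cdot0)$ to $\mu$. If $w\cdot\mu$ is dominant and
lies in the lower closure of the alcove of $w\cdot0$, this translation is a
positive multiple of $T(w\cdot\mu)$.
\item (\cite{Os,Be06,Be09}) For a dominant $\lambda$ in that lower closure,
$\supp T(\lambda)=\overline{O_w}$. Indecomposable tilting modules with the
same support generate the same thick tensor ideal of $\cT$.
\item (\cite{Be06}) The module $\sH(T(\lambda))$ vanishes unless
$\lambda=w\cdot0$ with $w$ minimal in $WwW$. In that case it is the total
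cohomology of a simple perverse coherent sheaf on $\cN$. This gives a
bijection, independent of $\ell$, between such $w$ and pairs consisting of
an orbit and an irreducible equivariant vector bundle on it.
\item (\cite{BKN}) If $M,M'\in\cD$ and $\supp M\subset\supp M'$, then $M$
lies in the thick tensor ideal $\langle M'\rangle$ generated by $M'$.
\item Use the same notation for $G_\kk$, with $\ell=p$ and $u$ replaced by
the first Frobenius kernel. For sufficiently large $p$, the formula for
supports in (T2) holds for all $\lambda$ \cite{AHR}. For fixed $w$,
statement (T1) holds for sufficiently large $p$ \cite{AMRW}.
\end{enumerate}

Statement (T4) is proved in \cite{BKN} for the stable category. The form
above follows because a nonzero thick tensor ideal of $\cD$ contains all
projective modules.

\subsection{The category $\cC$}\label{sub:C}

The following lemma is a version of constructions in \cite{BEO,St,CEO25}.

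\begin{lemma}\label{lem:envelope}
Let $\cT$ be a Krull-Schmidt ribbon category over an algebraically closed
field, with finite-dimensional morphism spaces and
$\dim\operatorname{End}(\one)=1$. Let $\cJ$ be a thick tensor ideal. Let
$P=\bigoplus_iP_i$ be a nonzero finite sum of nonisomorphic indecomposable
objects outside $\cJ$. Assume that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item for $X\in\cT$, each indecomposable summand of $X\otimes P$ is some
$P_i$ or lies in $\cJ$;
\item each $P_j$ is a summand of each $P_i\otimes P$.
\end{enumerate}
Then there are a finite braided tensor category $\cC$ and a braided
monoidal functor $\Psi:\cT\to\cC$ killing $\cJ$, such that the $\Psi P_i$
are the distinct indecomposable projective objects. Every linear monoidal
functor $\Phi$ from $\cT$ to a tensor category which kills $\cJ$ but not
$P$ factors uniquely through an exact tensor functor on $\cC$.
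\end{lemma}

\begin{proof}
Pass to the quotient by the morphisms factoring through $\cJ$. The sums of
the $P_i$ then form a tensor ideal $\cP$, whose radical is nilpotent. Let
$I$ be the tensor ideal of those morphisms $\phi$ for which $\phi\otimes P$
lies in this radical.

We first check that $\Phi$ kills $I$. Otherwise, by duality, there is
$\phi:X\to\one$ in $I$ with $\Phi(\phi)$ surjective. Then
$\Phi(\phi^{\otimes a}\otimes P)\ne0$ for all $a$. But
$\phi^{\otimes a}\otimes P$ is a composite of $a$ radical morphisms of
$\cP$, a contradiction.

Now pass to the quotient by $I$. The $P_i$ remain indecomposable and
nonisomorphic. By (b), every nonzero ideal of morphisms of $\cP$ stable
under $P\otimes-$ is the whole of $\cP$. Thus $\cP$ is a simple transitive
module category over $\operatorname{add}(\one\oplus P)$, with apex
$\{P_i\}$. Let $\cC$ be the category of finite-dimensional right
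$\cP$-modules, and put $\Psi X:=\Hom(-,X)|_\cP$. By \cite{KMMZ}, objects of
the apex of a simple transitive module category send every object of its
abelianization to a projective one. So $P\otimes M$ is projective for all
$M\in\cC$.

Extend the tensor product of $\cP$, and the action of $\cT$, to $\cC$ by
right exactness. Then $X\otimes M=M(X^*\otimes-)$ for $X\in\cT$. Hence $X$
acts by an exact functor and $X\otimes\Psi X'=\Psi(X\otimes X')$. It
follows that $\Psi\one$ is a unit object and that $\Psi$ is monoidal.

The functor $P\otimes-$ is faithful, since $\Psi\one$ is a quotient of a
multiple of $P$. Each functor $P\otimes M\otimes-$ is exact, so the tensor
product is biexact. The cokernel of a morphism $\phi$ of $\cP$ then has the
dual $\ker\phi^*$, so $\cC$ is rigid. Its unit is simple by (b).

Finally, let $F$ be the right exact extension of $\Phi|_\cP$. The natural
map $F\Psi X\to\Phi X$ becomes invertible after tensoring with
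$\Phi P\neq0$, so it is invertible. Thus $F$ is monoidal, and it is exact
by duality.
\end{proof}

For quantum tilting modules we take $\cJ=\{T:e\notin\supp T\}$, and the
$P_i$ are the indecomposables with support $\bO$. Conditions (a) and (b)
follow from (T2) and the fact that $P_i$ is a summand of
$P_i\otimes P_i^*\otimes P_i$. This defines the category $\cC$ of
Theorem~\ref{thm:main}. We also write $\Psi$ for the induced functor
$\cD=K^b(\cT)\to D^b(\cC)$.

In the setting of Lemma~\ref{lem:envelope}, let $K$ be the complexified
Grothendieck ring of projective objects of $\cC$ (possibly without unit).
Let $X_i$ be the head of $\Psi P_i$, and let
$\mathbf r:=\sum_i\FP(X_i)[P_i]$ be the regular element, so that
$\FP\mathbf r=\FP\cC$; see \cite[Section~6.1]{EGNO}.

\begin{lemma}\label{lem:FP}
The only nonzero homomorphism $K\to\CC$ which is nonnegative on the $[P_i]$
is $\FP$. The corresponding generalized eigenspace in $K$ is
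$\CC\mathbf r$. The number $\FP\cC$ depends only on the structure constants
of $K$.
\end{lemma}

\begin{proof}
By (b), multiplication by $[P]$ has a strictly positive matrix, so the
Frobenius-Perron theorem gives the first two claims. For the last one, note
that $\mathbf r$ is the positive eigenvector whose smallest coefficient
is~$1$.
\end{proof}

\section{The category in characteristic $p$}

In this section $p$ is sufficiently large in terms of $\g$. Let $\cT_\kk$
be the category of tilting $G_\kk$-modules, and define $\cJ$ and $P_i$ by
supports as above. The highest weights of the summands of
$P_i\otimes P_j$ lie in a finite set of alcoves independent of $p$. So by
(T5) these products decompose exactly as they do for the quantum group with
$\ell=p$. Therefore Lemma~\ref{lem:envelope} gives a finite symmetric
tensor category $\cC_\kk$, and Lemma~\ref{lem:FP} gives
\begin{equation}\label{eq:compare}
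 \FP\cC_\kk=\FP\cC\qquad(\ell=p).
\end{equation}

\subsection{The group scheme}

The monoid of dominant weights in $\Lambda$ is finitely generated. In
characteristic zero, the simple module attached to each generator is a
summand of a tensor power of $\g$, and this persists for large $p$. Since
$T(\lambda+\mu)$ is a summand of $T(\lambda)\otimes T(\mu)$, every
indecomposable object of $\cT_\kk$ is a summand of a tensor power of
$\g_\kk$.

Reduce the homomorphism $SL_2\to G$ given by $(e,h,f)$ modulo $p$. For
large $p$ its centralizer is still $\Gamma$, and $\g_\kk$ is a tilting
$SL_2$-module with even weights. Hence so is every object of $\cT_\kk$.
Restriction followed by semisimplification gives a symmetric monoidal
functor
\[
 \Phi:\cT_\kk\to\Ver_p^+,\qquad \bg:=\Phi(\g_\kk).
\]
It satisfies
\begin{equation}\label{eq:Phi}
 \FP\Phi T=\chi_T(t_p),\qquad \Phi T=0\iff e\notin\supp T.
\end{equation}
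Indeed, the first formula is the usual one for $SL_2$. For the second, a
tilting $SL_2$-module is negligible exactly when it is free over
$\kk[e]/(e^p)$, and the support equals the rank variety \cite{FP}.

By Lemma~\ref{lem:envelope}, $\Phi$ extends to a symmetric tensor functor
$F:\cC_\kk\to\Ver_p^+$. Let $\cG$ be its finite group scheme of tensor
automorphisms. The algebra $\mathcal O(\cG)$ is the image under $F$ of the
coend of $\cC_\kk$, so
\begin{equation}\label{eq:coend}
 \FP\mathcal O(\cG)=\FP\cC_\kk.
\end{equation}

\begin{proposition}\label{prop:group}
One has $\cG=\exp(\bg)\rtimes\Gamma$, and
$\mathcal O(\cG)\cong\mathcal O(\Gamma)\otimes S\bg^*$ as objects.
\end{proposition}

\begin{proof}
Since $\g_\kk$ generates $\cC_\kk$, the group scheme $\cG$ acts faithfully
on $\bg$, preserving the bracket. Fix finitely many tensors whose
stabilizer in $GL(\g)$ is $G$. For large $p$, the $SL_2$-modules containing
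them, as well as $\g_\kk^{\otimes a}$ for $a\leq3$, are sums of simple
modules from the bottom alcove. On such modules semisimplification is exact
and fully faithful; compare \cite[proof of Corollary~5.1]{EH}.

It follows that
$\operatorname{Der}(\bg)=\Phi(\operatorname{Der}\g_\kk)=\bg$, so
$\Lie\cG\subset\bg$. The action maps $\g_\kk\otimes T\to T$ make $\bg$ act
on $\Phi$, hence on $F$, by tensor derivations. So $\Lie\cG=\bg$.

Likewise, a point of $\cG(\kk)$ gives an $SL_2$-equivariant automorphism of
$\g_\kk$ fixing the chosen tensors, that is, an element of $\Gamma$.
Conversely, $\Gamma$ acts on $\Phi$. So $\cG(\kk)=\Gamma$.

The underlying ordinary group scheme of $\cG$ has Lie algebra
$\Hom(\one,\bg)=0$, so it equals $\Gamma$. Both claims now follow from
Venkatesh's theory \cite{Ve}: a group scheme of finite type in $\Ver_p$ is
determined by its Harish-Chandra pair, and its function algebra is that of
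its ordinary part tensored with the symmetric algebra of the dual of the
invariantless part of its Lie algebra.
\end{proof}

\subsection{The Koszul complex and the dimension}

\begin{proof}[End of proof of Theorem~\ref{thm:modular}]
By \cite[Proposition~3.1]{EH}, which rests on
\cite[Proposition~5.1]{Et}, the homology of the Koszul complex
$S\bg\otimes\wedge^\bullet\bg$ is an exterior algebra on $n$ copies of
$\one$. These have diagonal degree $p$ and odd homological degrees
$2m_j+1$. Taking Euler characteristics gives
\[
 \Bigl(\sum_a\FP(S^a\bg)z^a\Bigr)
 \Bigl(\sum_a\FP(\wedge^a\bg)(-z)^a\Bigr)=(1-z^p)^n.
\]
Exterior powers of degree less than $p$ commute with $\Phi$, and
$\wedge^a\bg=0$ for $a>\dim\g$. So by \eqref{eq:Phi} the second factor is
\[
 \prod_{j=1}^n\prod_{i=-m_j}^{m_j}(1-z\epsilon^i),
 \qquad\epsilon=\exp(2\pi\mathrm i/p).
\]
The first factor is a polynomial. Cancel $(1-z)^n$ and set $z=1$ to get
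$\FP S\bg=\Delta(p)/|\Gamma|$. Now apply Proposition~\ref{prop:group} and
\eqref{eq:coend}.
\end{proof}

Together with \eqref{eq:compare}, this gives

\begin{corollary}\label{cor:primes}
Formula \eqref{eq:dim} holds when $\ell$ is a sufficiently large prime.
\end{corollary}

\section{Proof of the main theorem}

We return to the quantum group, with any $\ell$ satisfying \eqref{eq:ell}.

\subsection{A factorization lemma}

Let $Z\subset\cN$ be a nonempty closed union of orbits. Let
$V\subset\CC[\cN]$ be a $G$-stable space of forms of some degree $j>0$ with
zero set $Z$, and let $s=\dim V$. By \eqref{eq:invariants}, $V$ defines a
morphism $\zeta_V:V^{[1]}[-2j]\to\one$ in $\cD$. For $a\geq1$ let
\[
 \iota_a:\one\longrightarrow Y_a:=\cone(\zeta_V^{\otimes a})
\]
be the canonical morphism.

\begin{lemma}\label{lem:factor}
Let $T\in\cT$ have support $Z$. For all $a_1,\dots,a_s\geq1$, the morphism
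$\iota_{a_s}\otimes\dots\otimes\iota_{a_1}$ factors through an object of
$\langle T\rangle$.
\end{lemma}

\begin{proof}
Let $\xi:X_T\to\one$ be the fiber of the coevaluation
$\one\to T\otimes T^*$. Then $\cone(\xi^{\otimes b})\in\langle T\rangle$
for all $b$, and each $X\in\langle T\rangle$ satisfies
$\xi^{\otimes b}\otimes X=0$ for $b\gg0$; see \cite[Section~2]{Ba}. We
claim that this vanishing holds for every $X\in D^b(u)$ supported in $Z$.

Choose a $G$-stable space $V'$ of forms of one degree which has zero set
$Z$ and annihilates $\Ext^\bullet_u(X,X)$. Let $s'=\dim V'$, and let
$\iota:\one\to Y=\cone(\zeta_{V'})$. Lift each permutation in $S_{s'}$ to a
braid, and let $\sigma\in\operatorname{End}(Y^{\otimes s'})$ be the average
of these braids. By naturality of the braiding, $\sigma$ fixes
$\iota^{\otimes s'}$. So $\iota^{\otimes s'}$ factors through the fiber
$Y'\in\cD$ of $\sigma-1$.

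Restrict to $u$ and invert a nonzero element of $V'$. Then $Y$ becomes a
sum of $s'-1$ copies of an odd shift of $\one$, and $\sigma$ becomes the
antisymmetrizer on $(\CC^{s'-1})^{\otimes s'}$, which is zero. Thus
$\supp Y'\subset Z$, and $Y'\in\langle T\rangle$ by (T4). Hence
$\xi^{\otimes b}\otimes\iota^{\otimes s'}=0$ for $b\gg0$. Since
$\zeta_{V'}\otimes X=0$, the morphism $\iota^{\otimes s'}\otimes X$ is a
split monomorphism. This proves the claim.

Let $z_1,\dots,z_s$ be a basis of $V$. Over $u$, the morphism in the lemma
factors through $\bigotimes_i\cone(z_i^{a_i})$, which is supported in $Z$.
By the claim, its composite with $\xi^{\otimes b}$ vanishes over $u$ for
$b\gg0$, and hence vanishes in $\cD$. So it factors through
$\cone(\xi^{\otimes b})$.
\end{proof}

\subsection{Images of Frobenius twists}

For $V\in\Rep G$, the cohomology objects $H^j(\Psi V^{[1]})$ centralize
$\Psi(\cT)$, so they lie in the M\"uger center of $\cC$. By Deligne's
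theorem \cite{De02}, the M\"uger center has a super fiber functor $\omega$.
With respect to total parity, $V\mapsto\omega H^\bullet(\Psi V^{[1]})$ is a
super fiber functor on $\Rep G$. It is purely even, since
$\wedge^{\dim V+1}V=0$. We identify it with the forgetful functor. The
cohomological grading is then given by a cocharacter $\gamma$ of $G$.

Let $c:\one\to\g^{[1]}[2]$ be the tautological element of
$(\g\otimes\CC[\cN])^G$. On cohomology, $\Psi(c)$ gives an element
$e'\in\g$ of $\gamma$-weight $2$, which is therefore nilpotent. The
morphism $\zeta_V$ is contraction with $c^{\otimes j}$, so
\begin{equation}\label{eq:evaluation}
 \omega H^\bullet(\Psi\zeta_V):V\to\CC\quad\text{is evaluation at }e'.
\end{equation}

\begin{lemma}\label{lem:orbit}
The identification can be chosen so that $e'=e$ and $\gamma$ is the
cocharacter defined by $h$.
\end{lemma}

\begin{proof}
Take $V$ with zero set $\bO$ which annihilates $\Ext^\bullet_u(P,P)$. Then
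$\zeta_V\otimes P=0$. Since $\Psi P\ne0$, \eqref{eq:evaluation} gives
$e'\in\bO$.

Next take $V$ with zero set $\partial O$, and $T\in\cJ$ with support
$\partial O$. By Lemma~\ref{lem:factor}, $\Psi(\iota_1^{\otimes s})=0$. If
$e'\in\partial O$, then $\Psi\iota_1$ is nonzero on cohomology by
\eqref{eq:evaluation}, and so are its tensor powers. Hence $e'\in O$, and
after conjugation $e'=e$.

Both cocharacters now lie in the stabilizer of the line $\CC e$ and act on
it with weight $2$. Since $e$ is distinguished, the maximal tori of this
stabilizer are one-dimensional. So the cocharacters are conjugate under the
centralizer of $e$.
\end{proof}

The objects $H^j(\Psi V^{[1]})$ therefore generate a Tannakian subcategory
$\Rep\Gamma'\subset\cC$, where $\Gamma'\subset G$ centralizes $e$ and $h$.
Thus $\Gamma'\subset\Gamma$. View $\mathcal O(\Gamma')$ as a commutative
algebra in $\cC$, and for $X\in D^b(\cC)$ put
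\[
 \cA(X):=\Hom^\bullet(\one,\mathcal O(\Gamma')\otimes X),\qquad
 A:=\cA(\one).
\]
Then $A$ is a graded commutative $\Gamma'$-algebra with $A^0=\CC$, the
functor $\cA$ is lax monoidal, and
$\cA(X)^{\Gamma'}=\Hom^\bullet(\one,X)$. For $X'\in\Rep\Gamma'$ we have
$\cA(X'\otimes X)=\omega(X')\otimes\cA(X)$.

\begin{proposition}\label{prop:trivialization}
There are $\Gamma'$-equivariant isomorphisms of graded $A$-modules
\[
 \cA(\Psi V^{[1]}\otimes X)\cong V\otimes\cA(X),
\]
natural in $V$ and $X$ and compatible with tensor products, under which
$\Psi(c)$ becomes an element $x\in e+\g^f\otimes A^{>0}$ of degree $2$.
\end{proposition}

\begin{proof}
The class $c$ and the action $\g\otimes V\to V$ give a morphism
$\Psi V^{[1]}\to\Psi V^{[1]}[2]$, which induces $e$ on cohomology. The maps
$e^j:V_{-j}\to V_j$ are bijective. By Deligne's decomposition criterion
\cite{De68}, the object $\Psi V^{[1]}$ is the direct sum of its shifted
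cohomology objects. Hence $\cA(\Psi V^{[1]})$ is a free $A$-module, and
\[
 \cA(\Psi V^{[1]})\otimes_A\cA(X)\longrightarrow
 \cA(\Psi V^{[1]}\otimes X)
\]
is an isomorphism.

So $V\mapsto\cA(\Psi V^{[1]})$ is a graded $\Gamma'$-equivariant fiber
functor over $A$, trivialized modulo $A^{>0}$. Its trivializations form a
$G$-torsor. As $G$ is smooth, a trivialization modulo $A^{\geq j}$ lifts
modulo $A^{>j}$. The lifts form an affine space, so one of them is fixed by
the reductive group $\mathbb G_m\times\Gamma'$. For each $V$ the process
stabilizes for degree reasons. This gives the isomorphisms.

The element $x$ has degree $2$ and reduces to $e$. Thus it is a point of
$e+\g_{\leq0}$ over the even part of $A$. By \eqref{eq:GG}, a unique point
of $U$ moves it into $S$. Change the trivialization by this point. By
uniqueness, the grading and the equivariance are preserved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{sub:cohomology}

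For $M\in\cD$ put
\[
 \sR(M):=\bigl(\sH(M)\otimes_{\CC[\cN]}\CC[\Sigma]\bigr)^\Gamma,\qquad
 \sE(M):=\Hom^\bullet(\one,\Psi M).
\]
We grade $\sR(M)$ by cohomological degree plus $h$-weight; on $\CC[\Sigma]$
this is the Kazhdan grading. Both graded spaces are bounded below. Since
$G\times\Sigma\to\cN$ is flat, restriction of equivariant modules to
$\Sigma$ is exact. So both functors are cohomological.

\smallskip
\noindent\emph{Step 1: the comparison map.}
By \eqref{eq:invariants} and Proposition~\ref{prop:trivialization}, $\Psi$
defines maps
\[
 (V\otimes\sH(M))^G\longrightarrow V\otimes\cA(\Psi M),
\]
natural in $V$. Since $\sH(M)=\bigoplus_VV^*\otimes(V\otimes\sH(M))^G$,
with $V$ running over the irreducible modules, they are induced by a unique
linear map $\sH(M)\to\cA(\Psi M)$. This map is natural in $M$,
$\Gamma'$-equivariant, and compatible with shifts, products and the
gradings just defined.

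For $M=\one$ it is the homomorphism $\CC[\cN]\to A$ of evaluation at $x$.
Since $x$ is a point of $S$, this factors through $\CC[\Sigma]$. So in
general the map factors through $\sH(M)\otimes_{\CC[\cN]}\CC[\Sigma]$.
Restricting to $\Gamma$-invariants, which are $\Gamma'$-invariant, we
obtain a multiplicative natural transformation
\[
 \beta_M:\sR(M)\longrightarrow\sE(M).
\]

\smallskip
\noindent\emph{Step 2: $\beta$ is invertible on $\langle P\rangle$.}
Both functors vanish on $\cJ$, because $S$ does not meet the support of an
object of $\cJ$. Since $S\cap\bO$ is the reduced point $e$, (T3) shows that
the restriction of $\sH(P_i)$ to $\Sigma$ is zero or an irreducible
$\Gamma$-module, and that no irreducible module occurs twice. Thus
$\sum_i\dim\sR(P_i)\leq1$.

The coevaluation of $P$ gives an element of $\sR(P\otimes P^*)$ whose image
is the coevaluation of $\Psi P$, which is nonzero. By condition (a), there
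is therefore an object $D$ among the $P_i$ with $\beta_D\neq0$. The
$\Psi P_i$ are also the distinct indecomposable injective objects of $\cC$,
so $\sum_i\dim\sE(P_i)=1$. Hence $\beta$ is invertible on every $P_i$. The
thick subcategory generated by $P$ and $\cJ$ is a tensor ideal of
$K^b(\cT)$, so $\beta$ is invertible on $\langle P\rangle$.

We have also shown that $\Psi D$ is the injective hull of $\one$, and that
$D$ corresponds in (T3) to the trivial bundle on $O$. Consequently,
\begin{equation}\label{eq:duflo}
 D=T(d\cdot0),\quad\text{with $d\in W_a$ independent of }\ell.
\end{equation}

\smallskip
\noindent\emph{Step 3: arbitrary $M$.}
Fix a degree $k$ and a space $V$ of forms with zero set $\bO$. The elements
of $V$ vanish at $e$, so their images lie in $\CC[\Sigma]^{>0}$ and in
$A^{>0}$. Hence, for any $M'\in\cD$ and $a\gg0$, both functors send
$\zeta_V^{\otimes a}\otimes M'$ to a map which is zero in degrees at most
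$k$.

Put $M_0:=M$. Choose $a_1,\dots,a_s$ in turn so large that
\[
 \iota_{a_i}\otimes M_{i-1}:M_{i-1}\longrightarrow
 M_i:=Y_{a_i}\otimes M_{i-1}
\]
is injective on both $\sR^k$ and $\sE^k$. By Lemma~\ref{lem:factor}, the
composite $M_0\to M_s$ factors through an object of $\langle P\rangle$.
Step~2 now implies that $\beta_M$ is injective in degree $k$. As $M$ and
$k$ were arbitrary, $\beta$ is always injective.

Therefore $\operatorname{coker}\beta$ is a cohomological functor. It is a
quotient of $\sE$, so it kills $\zeta_V^{\otimes a_i}\otimes M_{i-1}$ in
degree $k$. Hence $M_0\to M_s$ induces an injection on
$(\operatorname{coker}\beta)^k$. This injection is zero by Step~2. Thus
$\beta_M$ is bijective, which proves (ii).\qed

\subsection{Dimensions of objects}

Let $\varpi(\nu):=\prod\langle\nu,\alpha^\vee\rangle$, where the product is
over the positive roots with $\alpha(h)=0$. For
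$v\in\Lambda\otimes\CC$ set
\[
 \Theta(v):=\kappa\sum_{y\in W}\sgn(y)\,\varpi(yv)
 \exp\bigl(\pi\mathrm i\langle yv,h\rangle\bigr).
\]
Differentiate the Weyl character formula along the coroots of these roots.
Since $\varpi$ is homogeneous, for a suitable constant $\kappa$ independent
of $\ell$ we get
\begin{equation}\label{eq:weyl}
 \chi(\lambda)(t_\ell)=b(\ell)\,\Theta\Bigl(\frac{\lambda+\rho}{\ell}\Bigr),
 \qquad
 b(\ell):=\frac{\ell^{\deg\varpi}}
 {\prod_{\alpha(h)>0}\sin\frac{\pi\alpha(h)}{2\ell}}>0.
\end{equation}
For $m\in\sM$ define $\Theta_m$ by linearity from
$\Theta_{1\otimes y}(v):=\Theta(yv)$, where $W_a$ acts by the undilated
affine action. By (T1), the character of the translation of $T(w\cdot0)$ to
$\mu$ takes at $t_\ell$ the value
\begin{equation}\label{eq:scaled}
 b(\ell)\,\Theta_{N_w}\Bigl(\frac{\mu+\rho}{\ell}\Bigr).
\end{equation}

\begin{proposition}\label{prop:FP}
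For all $T\in\cT$ one has $\FP\Psi T=\chi_T(t_\ell)$.
\end{proposition}

\begin{proof}
Fix $w$. If $\ell=p$ is a large prime and $\mu$ is regular, then by (T5)
and \eqref{eq:Phi} the number \eqref{eq:scaled} is the dimension of an
object of $\Ver_p^+$. It is positive if $e\in\overline{O_w}$ and zero
otherwise. The points $(\mu+\rho)/p$ are dense in the undilated fundamental
alcove. So $\Theta_{N_w}$ is nonnegative on its closure, and is identically
zero exactly when $e\notin\overline{O_w}$.

Now return to the given $\ell$. By (T1) and \eqref{eq:scaled}, the number
$\chi_T(t_\ell)$ is nonnegative for all $T\in\cT$ and is zero for
$T\in\cJ$. So it defines a homomorphism $K\to\CC$ which is nonnegative on
the basis.

Suppose this homomorphism is zero. Then all $\Theta_m$ with
$m\in\sM_{\bO}$ vanish at the points of $(\Lambda+\rho)/\ell$ in the closed
alcove. Since $\sM_{\bO}$ is $W_a$-stable, they vanish on all of
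$(\Lambda+\rho)/\ell$. Each $\Theta_m$ is a combination, with polynomial
coefficients, of the functions $\exp(\pi\mathrm i\langle v,h'\rangle)$ for
$h'\in Wh$. These define distinct characters of $\Lambda/\ell$, because
\begin{equation}\label{eq:distinct}
 |\alpha(h')-\alpha(h)|\leq2\mathsf h<2\ell
 \qquad\text{for all simple roots }\alpha.
\end{equation}
So all these $\Theta_m$ vanish identically, contrary to the first paragraph
for $O_w=O$.

By Lemma~\ref{lem:FP}, the proposition holds for the $P_i$. The general
case follows by considering $T\otimes P$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}

It remains to prove \eqref{eq:dim}. Let $R=\CC[\Lambda]^W$. Let
$R_O\subset R$ be the ideal spanned by the characters of the tilting
modules supported in $\bO$, so that $K$ is a quotient $R$-module of $R_O$.
Let $\tau:R_O\to K\to\CC$ be the coefficient of $[D]$. The head of the
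injective hull of $\one$ is invertible \cite[Section~6.4]{EGNO}, so
$\tau(\mathbf r)=1$.

We first write $\tau$ in a form which is uniform in $\ell$. Identify $\sM$
with $\CC[\Lambda]$ by means of the translations. Then $\sM_{\bO}$ and
$\sM_{\partial O}$ are ideals with finite-dimensional quotient. Let
$\mathfrak a$ be the annihilator of this quotient. By the Artin-Rees lemma,
$\mathfrak a^N\cap\sM_{\bO}\subset\sM_{\partial O}$ for some $N$. Hence the
coefficient of $N_d$ extends from $\sM_{\bO}$ to a functional on
$\CC[\Lambda]/\mathfrak a^N$. Its value on $\nu\in\Lambda$ is a finite sum
$\sum_s\eta_s(\nu)\,\nu(s)$, where the $s$ are points of the maximal torus
and the $\eta_s$ are polynomials. By \eqref{eq:duflo}, we may choose these
once for all $\ell$.

For $\chi\in R_O$ write
\[
 \chi\prod_{\alpha>0}(1-\mathrm e^{-\alpha})=\sum_\mu g_\mu\mathrm e^\mu.
\]
The part of $\chi$ in the principal block is
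$\sum_{\nu\in\Lambda}g_{\ell\nu}\,\chi(\ell\nu)$. By (T1) and orthogonality
of characters,
\begin{equation}\label{eq:tau}
 \tau(\chi)=\sum_{\nu,s}g_{\ell\nu}\,\eta_s(\nu)\,\nu(s)
 =\ell^{-r}\sum_s\sum_{t^\ell=s}\sum_\mu g_\mu\,\eta_s(\mu/\ell)\,\mu(t).
\end{equation}
The term indexed by $t$ depends only on a finite jet of $\chi$ at $t$. Let
$\tau_e(\chi)$ be the sum of the terms with $t\in Wt_\ell$. For these terms
$s=1$, because $h$ is even.

Choose $\varepsilon\in R$ which equals $1$ to high order at $Wt_\ell$, and
vanishes to high order at all other points occurring in \eqref{eq:tau} or
in the support of $K$. Then $\tau(\varepsilon\chi)=\tau_e(\chi)$. By
Proposition~\ref{prop:FP} and Lemma~\ref{lem:FP}, the image of
$\varepsilon\chi$ in $K$ is $\chi(t_\ell)\,\mathbf r/\FP\cC$. Taking
$\chi=\chi_D$ gives
\begin{equation}\label{eq:ratio}
 \tau_e(\chi_D)\,\FP\cC=\chi_D(t_\ell)
 =b(\ell)\,\Theta_{N_d}(\rho/\ell)\neq0.
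\end{equation}

Let $k_\nu$ be the coefficients of $N_d\in\CC[\Lambda]$. For $\chi=\chi_D$
we have
\[
 \sum_\mu g_\mu\mathrm e^\mu
 =\sum_\nu\sum_{y\in W}k_\nu\sgn(y)\,\mathrm e^{y(\rho+\ell\nu)-\rho}.
\]
By \eqref{eq:distinct}, the orbit $Wt_\ell$ is in bijection with $Wh$.
Therefore $\tau_e(\chi_D)=B(1/\ell)$, where
\[
 B(z):=z^r\sum_{h'\in Wh}\sum_{\nu,y}k_\nu\sgn(y)\,
 \eta_1\bigl(y\nu+z(y\rho-\rho)\bigr)
 \exp\bigl(\pi\mathrm iz\langle y\rho-\rho,h'\rangle\bigr)
\]
is an entire function which does not depend on $\ell$.

By Corollary~\ref{cor:primes} and \eqref{eq:ratio}, the identity
\[
 B(z)\,\Delta(1/z)=b(1/z)\,\Theta_{N_d}(z\rho)
\]
holds at $z=1/p$ for all large primes $p$. Both sides are meromorphic on
$\CC$, including at $z=0$, so they coincide. Neither $\Delta(1/z)$ nor
$b(1/z)$ has a pole at $z=1/\ell$. Comparing with \eqref{eq:ratio} gives
$\FP\cC=\Delta(\ell)$.\qed

\section{Examples}

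If $e$ is regular, then $\Gamma=1$, the slice $\Sigma$ is a point, and the
$m_j$ are the exponents of $\g$. We recover the formula at the beginning of
the paper and the vanishing of higher cohomology.

Let $e$ be subregular in type $G_2$. Then $\Gamma=S_3$ and
$(m_j)=(1,1,1,2)$, so
\[
 \FP\cC=\frac{6\,\ell^4}{(2\sin(\pi/\ell))^8\,(2\sin(2\pi/\ell))^2}.
\]
The cohomology ring consists of the $S_3$-invariant functions on the
Kleinian singularity of type $D_4$.

Let $e$ be subregular in type $E_8$. Then $\Gamma=1$ and
\[
 \Ext^\bullet_\cC(\one,\one)\cong\CC[x,y,z]/(x^5+y^3+z^2),\qquad
 |x|=12,\quad|y|=20,\quad|z|=30.
\]

In general, $\Sigma$ has dimension $n-r$. So the cohomology ring of $\cC$
is concentrated in even degrees and is finitely generated, of Krull
dimension $n-r$.

\subsection{Comparison with earlier results}

The categories $\cC$ come from the work of Coulembier, Etingof and Ostrik
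\cite{CEO25}. Apart from the regular case and the subregular computations
of \cite{OU}, we know of no earlier case of Theorem~\ref{thm:main}.
Part~(ii) is an analogue for Slodowy slices of the theorem of Ginzburg and
Kumar \cite{GK}. Its proof uses that theorem, and relies in an essential
way on Bezrukavnikov's description (T3) of the cohomology of tilting
modules and on the classification of ideals in \cite{BKN}.

For regular $e$, Proposition~\ref{prop:group} is known for all
$p>\mathsf h$; see \cite[Section~4]{CEO24} and \cite[Section~4]{EH}.
Newton \cite{Ne} used semisimplification along non-principal unipotent
elements to construct Lie algebras in $\Ver_p$. Theorem~\ref{thm:modular}
shows that, for distinguished elements and large $p$, Lie algebras of this
kind describe the abelian envelopes of the corresponding quotients of the
tilting category.

\end{document}
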